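\documentclass{article}
\usepackage{mathptmx}
\usepackage[textwidth=12.8cm, textheight=18.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\pitchfork}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\id}{\mathit{id}}

\title{Seven descriptions of commutative monads, in one cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
The entries of a table may be added up row by row, or column by column,
and the result is the same. A strong monad $T$ is called
``commutative'' when its operations behave like this. Kock,
\cite{CMTD} Theorem 4, gives seven equivalent ways of making the idea
precise, and rests his theory of distributions on them. The purpose of
this note is to prove the whole of that theorem, briefly, from the
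axioms for a strong monad. It is Theorem \ref{main} below, with the
clauses numbered as in loc.cit.

In \cite{CMTD}, the implication $1)\Rightarrow 3)$ is a calculation in
seven steps, from which 2), 5) and 6) are deduced. Clause 4) is imported
from \cite{CCGBCM}, which works with a stock of equations for the
cotensorial strength. Clause 7) and the implication $2)\Rightarrow 1)$
are imported from \cite{MSMCC} and \cite{BCCM}. The implications from 4)
and 6) back to 1) are stated without proof.

We replace all of this by the single cycle
$$1)\Rightarrow 3)\Rightarrow 4)\Rightarrow 5)\Rightarrow 6)\Rightarrow
2)\Rightarrow 7)\Rightarrow 1).$$
The first step is one line. The main saving is that the two substantial
imported results need no calculation when they are reached in this
order. Clause 4) is the exponential transpose of an instance of clause
3). The coherence laws in clause 7) compare maps which, by clause 2),
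are multilinear, so that they may be read off on generators. No converse
needs a separate argument.

The tools are known, and only this way of assembling them is offered as
new. Propositions \ref{ext} and \ref{transp}(b) are due to Kock (cf.\
\cite{BCCM}, \cite{CMTD}); we prove them directly. Testing equations on
generators is his method in the sections of \cite{CMTD} which {\em
follow} the theorem. The step $5)\Rightarrow 6)$ is a transposition
which he uses in the other direction, and $4)\Rightarrow 5)$ is in
substance his construction of $\tau$ in \cite{MEQ}. Extension with
parameters is familiar from Moggi \cite{Moggi}, cf.\ also \cite{MU}. The
closest relative of our notation is in Slattery \cite{Slattery}, who
defines commutativity by the interchange of two extension operators, for
maps into free algebras, and derives a multicategorical form of
$1)\Rightarrow 7)$. Multilinear maps of algebras, and their relation to
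internal homs, are studied for 2-monads by Hyland and Power \cite{HP}.
Over the category of sets, clause 4) goes back to Linton \cite{Linton}.
No result of these papers is assumed here.

\medskip
\noindent{\bf Generalities:} Throughout, $\E$ is a symmetric monoidal
closed category, with the equalizers needed to state clauses 4) and 5).
We write $\times$ for the monoidal product, ${\bf 1}$ for its unit, $c$
for the symmetry, and $Y\p Z$ for the internal hom. The product need not
be cartesian. Associativity and unit isomorphisms are suppressed. A
formula with variables, each occurring once, is just a name for the
composite of the maps and symmetries which it displays; nothing is
assumed about points of objects.

\section{Strength; extension in one variable}
A {\em strong monad} is a monad $(T,\eta ,\mu )$ on $\E$ with a natural
transformation $t''_{X,Y}:X\times TY\to T(X\times Y)$ such that
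\begin{gather}
t''_{{\bf 1},Y}=\id ,\qquad
t''_{U\times X,Y}=t''_{U,X\times Y}\circ (U\times t''_{X,Y}),\label{s1}\\
t''\circ (X\times \eta )=\eta ,\qquad
t''\circ (X\times \mu )=\mu \circ Tt''\circ t''.\label{s2}
\end{gather}
We fix one, and put $t':=Tc\circ t''\circ c:TX\times Y\to T(X\times Y)$.

The letters $A,B,C$ denote $T$-algebras, with structure maps
$\alpha ,\beta ,\gamma$. An object $TX$ carries the structure $\mu _X$,
and {\em linear} means: morphism of algebras. For $f:X\to C$, put
$f^{\sharp}:=\gamma \circ Tf$. By elementary monad theory (\cite{Mac}
VI.2), $f^{\sharp}$ is linear, $f^{\sharp}\circ \eta =f$, and
$(h\circ f)^{\sharp}=h\circ f^{\sharp}$ for linear $h$.

A map $f:X\times Y\to C$ can be extended in either variable. We record
the variable by a superscript:
$$f^{1}:=f^{\sharp}\circ t':TX\times Y\to C,\qquad
f^{2}:=f^{\sharp}\circ t'':X\times TY\to C.$$
Since $f^{1}=(f\circ c)^{2}\circ c$, whatever we prove for one variable
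holds for the other. Naturality of $t'$ and $t''$ gives
\begin{equation}\label{nat}
(f\circ (u\times v))^{1}=f^{1}\circ (Tu\times v),\qquad
(f\circ (u\times v))^{2}=f^{2}\circ (u\times Tv),
\end{equation}
and for linear $h$, we have
\begin{equation}\label{post}
(h\circ f)^{1}=h\circ f^{1},\qquad (h\circ f)^{2}=h\circ f^{2}.
\end{equation}
In this notation, the pentagons which define partial linearity in
\cite{CMTD} read as follows:
\begin{align*}
f:A\times Y\to C\mbox{ is {\em 1-linear} if }\ &f^{1}=f\circ (\alpha \times Y),\\
f:X\times B\to C\mbox{ is {\em 2-linear} if }\ &f^{2}=f\circ (X\times \beta ).
\end{align*}
A map with both properties is {\em bilinear}. For $X={\bf 1}$,
2-linearity is ordinary linearity, by (\ref{s1}).

\begin{prop}\label{ext}
For $f:X\times Y\to C$, the map $f^{2}$ is the unique 2-linear
$g:X\times TY\to C$ with $g\circ (X\times \eta )=f$. Likewise for $f^{1}$.
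\end{prop}
{\bf Proof.} The axioms (\ref{s2}) say that $t''$ restricts to $\eta$
along $X\times \eta$, and that $t''$ is 2-linear. So
$f^{2}=f^{\sharp}\circ t''$ restricts to $f$, and is 2-linear by
(\ref{post}). For any $g$ as in the statement, (\ref{nat}) gives
$$f^{2}=g^{2}\circ (X\times T\eta )=g\circ (X\times (\mu \circ T\eta ))=g.$$

\begin{prop}\label{comp}
Let $g:U\times B\to C$ be 2-linear. Then so is $g\circ (u\times B)$, for
any $u:U'\to U$; and so is $g\circ (U\times f):(U\times X)\times A\to C$,
for any 2-linear $f:X\times A\to B$.
\end{prop}
{\bf Proof.} The first claim is immediate from (\ref{nat}). For the second,
$$\begin{array}{rcll}
(g\circ (U\times f))^{2}&=&g^{2}\circ (U\times (Tf\circ t''))
&\mbox{ by (\ref{s1}) and naturality of $t''$}\\
&=&g\circ (U\times f^{2})&\mbox{ since $g$ is 2-linear}\\
&=&g\circ (U\times f)\circ (U\times X\times \alpha )&\mbox{ since $f$ is 2-linear.}
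\end{array}$$

\medskip
Call a map of several variables {\em linear in} one of them, if it
becomes 2-linear when that variable is moved to the last place and the
others are grouped together. The first claim of Proposition \ref{comp}
shows that the order of the others is immaterial, and that one may
substitute anything for them. The second says that if $g(\ldots b\ldots )$
is linear in $b$, and $f(\ldots a\ldots )$ is linear in $a$, then
substituting $f$ for $b$ gives a map linear in $a$. Ordinary linear maps
are included, by taking $U$ or $X$ to be ${\bf 1}$.

\begin{corol}\label{gen}
Two maps $TX_{1}\times \cdots \times TX_{n}\to C$, linear in each
variable, are equal if their composites with
$\eta \times \cdots \times \eta$ are equal.
\end{corol}
{\bf Proof.} Cancel the $\eta$'s one at a time, by the uniqueness in
Proposition \ref{ext}. Those still present do not affect linearity in
the variable at hand.

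\section{Exponential transposes}
The transpose of $f:X\times Y\to Z$ is written $\hat{f}:X\to Y\p Z$, so
that $f=\ev \circ (\hat{f}\times Y)$, with $\ev :(Y\p Z)\times Y\to Z$.
The cotensorial strength $\lambda :T(Y\p Z)\to Y\p TZ$ and the
enrichment $st:Y\p Z\to TY\p TZ$ belonging to $t''$ are the transposes
of $T(\ev )\circ t'$ and $T(\ev )\circ t''$, respectively. The two
function spaces of \cite{CMTD} are therefore defined as follows.
\begin{itemize}
\item The algebra $Y\p C$ has as its structure map the transpose
$(Y\p \gamma )\circ \lambda$ of $\ev ^{1}$.
\item The subobject $B\p _{T}C\subseteq B\p C$ is the equalizer of the
transpose $(TB\p \gamma )\circ st$ of $\ev ^{2}$ and the transpose
$\beta \p C$ of $\ev \circ (\id \times \beta )$.
\end{itemize}

\begin{prop}\label{transp}
Let $f:X\times Y\to C$.

(a) The transpose of $f^{1}$ is $(\hat{f})^{\sharp}$.

(b) If $X$ is an algebra $A$, then $f$ is 1-linear iff $\hat{f}$ is linear.

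(c) If $Y$ is an algebra $B$, then $f$ is 2-linear iff $\hat{f}$ factors
through $B\p _{T}C$.
\end{prop}
{\bf Proof.} By (\ref{nat}),
\begin{equation}\label{evx}
f^{1}=\ev ^{1}\circ (T\hat{f}\times Y),\qquad
f^{2}=\ev ^{2}\circ (\hat{f}\times TY).
\end{equation}
The first equation is (a). Hence $f^{1}=f\circ (\alpha \times Y)$
transposes to $(\hat{f})^{\sharp}=\hat{f}\circ \alpha$, which gives (b).
By the second equation, the two maps defining $B\p _{T}C$, precomposed
with $\hat{f}$, are the transposes of $f^{2}$ and
$f\circ (X\times \beta )$, which gives (c).

\medskip
(The algebra laws for $Y\p C$ were not used in this proof. They are the
transposes of the assertions that $\ev ^{1}$ extends $\ev$ and is
1-linear, so they hold by Proposition \ref{ext}.)

A subobject $i:H\to C$ is a {\em subalgebra} when
$i^{\sharp}=\gamma \circ Ti$ factors through $i$. The resulting map
$TH\to H$ inherits the algebra laws, because $i$ is monic.

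\section{The ``Fubini'' maps and the pairing}
The two Fubini maps $TX\times TY\to T(X\times Y)$ are
$$\otimes :=(t')^{2}=\mu \circ Tt'\circ t'',\qquad
\tilde{\otimes}:=(t'')^{1}=\mu \circ Tt''\circ t'.$$
They are natural in $X$ and $Y$. Conjugation by $c$ interchanges $t'$
and $t''$, so
\begin{equation}\label{twist}
\tilde{\otimes}=Tc\circ \otimes \circ c.
\end{equation}
For any $f:X\times Y\to C$, (\ref{post}) with $h=f^{\sharp}$ gives
\begin{equation}\label{double}
(f^{1})^{2}=f^{\sharp}\circ \otimes ,\qquad
(f^{2})^{1}=f^{\sharp}\circ \tilde{\otimes}.
\end{equation}

Let $e:=\ev \circ c:X\times (X\p B)\to B$. The {\em pairing} is
$$\langle -,-\rangle :=e^{1}=\ev ^{2}\circ c:TX\times (X\p B)\to B,$$
and the {\em semantics map} $\tau :TX\to (X\p B)\p B$ is its transpose.
By Proposition \ref{transp}(a), $\tau =(\hat{e})^{\sharp}$.

\section{Commutativity}

\begin{thm}[Kock]\label{main}
For a strong monad $T$ on $\E$, the following conditions are equivalent.
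Each is understood for all objects $X,Y$ and all algebras $A,B,C$.

1) $\otimes =\tilde{\otimes}$, as maps $TX\times TY\to T(X\times Y)$.

2) $\otimes :TX\times TY\to T(X\times Y)$ is bilinear.

3) If $f:X\times B\to C$ is 2-linear, then $f^{1}$ is 2-linear, and so
bilinear. (Likewise, if $f:A\times Y\to C$ is 1-linear, then so is $f^{2}$.)

4) $B\p _{T}C$ is a subalgebra of $B\p C$.

5) $\tau :TX\to (X\p B)\p B$ factors through $(X\p B)\p _{T}B$.

6) The pairing $TX\times (X\p B)\to B$ is bilinear.

7) $(T,\otimes ,\eta _{\bf 1})$ is a symmetric monoidal functor, for
which $\mu$ (as well as $\eta$) is a monoidal transformation; so $T$ is
a symmetric monoidal monad.
\end{thm}
{\bf Proof.} The letters (a), (b), (c) refer to Proposition \ref{transp}.

\medskip
\noindent $1)\Rightarrow 3)$. For 2-linear $f$, we get from
(\ref{double}) and (\ref{nat})
$$(f^{1})^{2}=(f^{2})^{1}=(f\circ (X\times \beta ))^{1}
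=f^{1}\circ (TX\times \beta ),$$
so $f^{1}$ is 2-linear. The statement in parentheses is the same one,
conjugated by $c$.

\medskip
\noindent $3)\Rightarrow 4)$. Write the inclusion $i:B\p _{T}C\to B\p C$
as $\hat{f}$. By (c), $f$ is 2-linear, hence so is $f^{1}$. By (a) and
(c), this says that $i^{\sharp}$ factors through $i$.

\medskip
\noindent $4)\Rightarrow 5)$. The transpose of $\ev$ is an identity map,
so $\ev$ is 1-linear by (b); that is, $e$ is 2-linear. By (c),
$\hat{e}=i\circ d$ for some $d$, where $i$ is the inclusion of
$(X\p B)\p _{T}B$. Then $\tau =(\hat{e})^{\sharp}=i^{\sharp}\circ Td$
factors through $i$, because $i^{\sharp}$ does.

\medskip
\noindent $5)\Rightarrow 6)$. The pairing is 1-linear by Proposition
\ref{ext}, and 2-linear by (c).

\medskip
\noindent $6)\Rightarrow 2)$. The map $t'=\eta ^{1}$ is 1-linear, so its
transpose $k:TX\to Y\p T(X\times Y)$ is linear, by (b). For $f=t'$, the
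second equation in (\ref{evx}) reads
$$P\otimes Q=\langle Q,k(P)\rangle ,$$
and this is bilinear, by 6) and Proposition \ref{comp}.

\medskip
\noindent $2)\Rightarrow 7)$. Two uses of Proposition \ref{ext} give
\begin{equation}\label{dirac}
\eta (x)\otimes \eta (y)=t'(\eta (x),y)=\eta (x,y),
\end{equation}
so $\eta$ is monoidal. The nullary condition on $\mu$ is
$\mu \circ T\eta _{\bf 1}\circ \eta _{\bf 1}=\eta _{\bf 1}$, which holds
by a monad law. There remain the associative, unit and symmetry laws,
and the binary condition on $\mu$. They form the left hand column below,
where $P,Q,S,{\bf P},{\bf Q}$ range over $TX,TY,TZ,TTX,TTY$, and where
$\otimes ^{\sharp}=\mu \circ T(\otimes )$.
$$\begin{array}{rcl@{\qquad\qquad}l}
(P\otimes Q)\otimes S&=&P\otimes (Q\otimes S)&\eta (x,y,z)\\[2pt]
\eta _{\bf 1}\otimes P&=&P\;=\;P\otimes \eta _{\bf 1}&\eta (x)\\[2pt]
Tc(P\otimes Q)&=&Q\otimes P&\eta (y,x)\\[2pt]
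\otimes ^{\sharp}({\bf P}\otimes {\bf Q})&=&\mu ({\bf P})\otimes \mu ({\bf Q})&P\otimes Q
\end{array}$$
Now $\otimes$ is bilinear, and $Tc$, $\mu$, $\otimes ^{\sharp}$ are
linear. So by Proposition \ref{comp}, every side of these equations is
linear in each of its variables. By Corollary \ref{gen}, we may thus
substitute $\eta (x),\eta (y),\eta (z)$ for $P,Q,S$ in the first three
lines, and $\eta (P),\eta (Q)$ for ${\bf P},{\bf Q}$ in the last. By
(\ref{dirac}), every side then becomes the entry in the right hand column.

\medskip
\noindent $7)\Rightarrow 1)$. The symmetry law says
$\otimes =Tc\circ \otimes \circ c$, and the right hand side is
$\tilde{\otimes}$, by (\ref{twist}). This closes the cycle.

\medskip
\noindent{\bf Remark.} Two further facts, recalled in \cite{CMTD} on the
way to the theorem, can be read off from the same four lines.

First, $(T,\otimes ,\eta _{\bf 1})$ is a monoidal functor for {\em any}
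strong monad. For, $P\otimes Q$ is always linear in $Q$, and
$P\otimes \eta (y)=t'(P,y)$ is always linear in $P$. This is all the
linearity needed for the first two lines, if the variables are replaced
by generators one at a time, from right to left.

Second, monoidality of $\mu$ is by itself equivalent to commutativity.
For, with ${\bf Q}=\eta (Q)$, the last line becomes
$\otimes ^{1}=\otimes \circ (\mu \times TY)$. So the 2-linear map
$\otimes$ is also 1-linear, which is clause 2).

\end{document}
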